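# Nonlinear instability of spectrally stable two-dimensional solitons in $\mathcal{PT}$-symmetric couplers with the cubic-quintic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional (2D) solitons of the parity-time ($\mathcal{PT}$)-symmetric cubic-quintic coupler are regarded as completely stable when the cores are coupled strongly enough, because no perturbation eigenmode then grows exponentially. We prove that, for any nonzero gain and loss, they are generically unstable as solutions of the full nonlinear equations. An internal mode of amplitude $\epsilon$ emits radiation without being damped at the linear level. Over a distance of order $\epsilon^{-2}$, the emitted energy reaches a value independent of $\epsilon$. Apart from exceptional parameter values, stable solitons are thus confined to a strip adjacent to the symmetry-breaking boundary, and none exist if the effective coupling constant exceeds $(2+\sqrt{13})/32\approx0.175$. The proof uses no numerical input.

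## I. Introduction and the setting

Media with balanced gain and loss may have real spectra and continuous families of solitons, as conservative media do [1]. However, they generally lack the conserved quantities that turn spectral information into a proof of stability. Solitons in such $\mathcal{PT}$-symmetric media are therefore usually classified by perturbation eigenvalues and simulations.

A basic example is the dual-core waveguide with gain in one core and equal loss in the other. Its 2D version with the cubic-quintic (CQ) nonlinearity, $N(\rho)=\rho-\rho^2$, is
$$
i\Psi_z+\Delta\Psi+N(|\Psi|^2)\Psi+\lambda\Phi=i\gamma\Psi,\qquad
i\Phi_z+\Delta\Phi+N(|\Phi|^2)\Phi+\lambda\Psi=-i\gamma\Phi. \tag{1}
$$
For $0\le\gamma<\lambda$ it has the solitons
$$
\{\Psi,\Phi\}=e^{i(\omega+\kappa)z\mp i\delta/2}U_\omega(r),\qquad \delta=\arcsin(\gamma/\lambda),\quad \kappa=\sqrt{\lambda^2-\gamma^2}. \tag{2}
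$$
Here $0<\omega<3/16$, and $U=U_\omega$ is the positive localized solution of $\Delta U-\omega U+U^3-U^5=0$.

For the 1D Kerr coupler, the stability boundary was found in Refs. [2,3]. In particular, Ref. [3] reduced the linearized problem to a triangular form. Burlak and Malomed [4] studied Eq. (1) and concluded that all solitons are stable when $\kappa$ exceeds a value close to $0.096$, for which they gave the analytical estimate $1/8$. Later work treated the 1D CQ coupler [5] and global existence for cubic couplers [6]. To our knowledge, the Lyapunov stability of the spectrally stable solitons has not been decided in the literature.

Our objective is to decide it in the strong-coupling region. Put $V=2U^2-3U^4$, $W=U^2-2U^4$, and
$$
L_\pm=-\Delta+\omega-V\mp W,\qquad
\mathsf m(\tau)=-\inf\operatorname{spec}\begin{pmatrix}L_+&-\tau\\-\tau&L_-\end{pmatrix}. \tag{3}
$$
Define $\kappa_0=\mathsf m(0)/2$ and $\kappa_*=\mathsf m(\omega)/2$. As shown below, the soliton is spectrally stable exactly for $\kappa\ge\kappa_0$, and
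$$
\kappa_0<\kappa_*\le\tfrac12\Big(\kappa_0+\sqrt{\kappa_0^2+\omega^2}\Big)<\frac{2+\sqrt{13}}{32}. \tag{4}
$$
Let $d(z)$ be the $L^2$ distance from a solution to the set of all phase shifts and translations of soliton (2).

**Theorem.** *There is a discrete set $\mathcal E\subset(0,3/16)$, and for each $\omega\notin\mathcal E$ a countable set $\mathcal E_\omega$, with the following property. Let $0<\gamma<\lambda$, $\omega\notin\mathcal E$, $\kappa>\kappa_*(\omega)$, $\kappa\notin\mathcal E_\omega$, and $0<\nu<1$. Then there are $\eta,c,C>0$ such that, for every small $\epsilon>0$, Eq. (1) has a radial $H^3$ solution that starts within $C\epsilon^{1-\nu}$ of the soliton in $H^3$ and obeys*
$$
c\,\epsilon^2z-C\epsilon\le d(z)^2\le C\big(\epsilon^2z+\epsilon^{2-2\nu}\big),\qquad 0\le z\le\eta^2\epsilon^{-2}. \tag{5}
$$
*In particular, the soliton is spectrally stable but orbitally unstable in $H^1$.*

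At $\gamma=0$ the same solitons are orbitally stable. In a conservative system, an internal mode supplies the energy of its own radiation [7]. Here the gain supplies it, as at a spectral singularity of a linear non-Hermitian system [8]. This also differs from the known nonlinear instability caused by modes of negative energy [9], since our mode has positive energy. The main difficulty is that the growth is only algebraic, so the nonlinear terms must be controlled all the way to $z\sim\epsilon^{-2}$.

Section II establishes the spectral facts, Section III treats the nonlinear evolution, and Section IV concludes the paper.

## II. Analytical considerations

Set $m=2\kappa$, $s=\sin\delta$, and
$$
\Psi=e^{i\kappa z}(e^{-i\delta/2}a+e^{i\delta/2}b),\qquad \Phi=e^{i\kappa z}(e^{i\delta/2}a-e^{-i\delta/2}b).
$$
Then Eq. (1) becomes
$$
ia_z+\Delta a+N_+a+N_-(b-isa)=0,\qquad ib_z+\Delta b-mb+N_+b+N_-(a+isb)=0, \tag{6}
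$$
where $2N_+=N(|\Psi|^2)+N(|\Phi|^2)$ and $2N_-\cos\delta=N(|\Psi|^2)-N(|\Phi|^2)$. Substituting $a=e^{i\omega z}(U+f)$ and $b=e^{i\omega z}g$, and linearizing, we obtain $iw_z=\mathcal Lw$ for $w=(f,\bar f,g,\bar g)$, with
$$
\mathcal L=\begin{pmatrix}A&2isW\sigma_1\\0&B\end{pmatrix},\quad A=\sigma_3H,\quad B=\sigma_3(H+m),\quad H=-\Delta+\omega-V-W\sigma_1. \tag{7}
$$
Here $\sigma_j$ are the Pauli matrices. In terms of the sum and difference of the two components, $H-\tau\sigma_3$ is the matrix in Eq. (3).

We use three known facts.

* **(F1)** [10] $U_\omega$ is unique, radial and exponentially decaying, and $\max U_\omega\to0$ as $\omega\to0$. The operator $L_-$ is nonnegative, with kernel spanned by $U$. The operator $L_+$ has exactly one negative eigenvalue, $-\mu$, and its kernel is spanned by $\partial_xU,\partial_yU$. By the implicit function theorem, $U_\omega$ is analytic in $\omega$, also in exponentially weighted norms.
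* **(F2)** [11, Theorem 1.1] $M=\int U^2$ satisfies $dM/d\omega>0$ on $(0,3/16)$.
* **(F3)** [12] Consequently, $L_+\ge0$ on $U^\perp$, and $A$ has real spectrum. On radial functions, the generalized kernel of $A$ is spanned by $(U,-U)$ and $\partial_\omega(U,U)$. On the complementary invariant subspace, $\langle Hu,u\rangle$ is equivalent to $\|u\|_{H^1}^2$.

Since $L_-+m>0$, the Rayleigh-quotient argument of Ref. [3] shows that $B$ has real spectrum exactly when $m\ge\mu=2\kappa_0$. This is the spectral criterion. For $m>\mu$ we have $H+m>0$, which gives orbital stability at $\gamma=0$ by Ref. [12].

We locate the internal mode by following an eigenvalue curve of a self-adjoint family, as in Ref. [13].

**Lemma 1.** *The number $-\mathsf m(\tau)$ is a simple isolated eigenvalue of $H-\tau\sigma_3$. It is analytic in $\tau$, as is its real radial normalized eigenfunction $\xi$. Moreover, $\mathsf m'(0)=0$ and $0<\mathsf m'(\tau)<1$ for $\tau>0$. Hence, for $m>\mu$, the equation $\mathsf m(\Omega)=m$ defines a simple eigenvalue $\Omega\in(0,\omega+m)$ of $B$, and $\Omega>\omega$ exactly when $\kappa>\kappa_*$.*

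*Proof.* We first show that $-\Delta-V$ has a negative direction. If $\omega>1/8$, take $u=\partial_xU$. Then $\langle(-\Delta-V)u,u\rangle=\int(W-\omega)u^2<0$, because $W\le1/8$.

If $\omega\le1/8$, use the Pohozaev identities
$$
\omega M=\tfrac12\int U^4-\tfrac13\int U^6,\qquad \int|\nabla U|^2=2\omega M-\tfrac12\int U^4 .
$$
They give $\int V>(2-12\omega)M>0$, which suffices in two dimensions [14].

Testing with $(u,0)$, where $u$ is a negative direction, gives $\mathsf m(\tau)>\tau-\omega$ for $\tau\ge0$. Thus the bottom of the spectrum is an isolated eigenvalue. For $\tau>0$ the matrix in Eq. (3) has negative off-diagonal entries. Its ground state $(p,q)$ is therefore simple and radial, with $p,q>0$. At $\tau=0$ it is simple by (F1), with $q=0$. Finally,
$$
\mathsf m'=\frac{2\langle p,q\rangle}{\|p\|^2+\|q\|^2},
$$
and $p\not\equiv q$ because $L_+\ne L_-$. ∎

From $L_+\ge-\mu$ and $L_-\ge0$ we get $\mathsf m(\mathsf m-\mu)\le\tau^2$. From $L_+=L_--2W$ we get $\mu\le1/4$. These bounds prove Eq. (4).

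Next, consider the radial differential equation $(H-\tau\sigma_3)y=0$ for $\tau\ge0$, and put $k_+=\sqrt{\omega+\tau}$. Its solutions regular at $r=0$ form a plane, parametrized by $y(0)$, and grow with exponent at most $k_+$. With $K_0$ the modified Bessel function, the coefficient of this growth in $y_2$ is
$$
\ell(y)=\lim_{r\to\infty}r\big[K_0(k_+r)y_2'-y_2\,\partial_rK_0(k_+r)\big]
=y_2(0)-\int_0^\infty K_0(k_+r)(Wy_1+Vy_2)\,r\,dr. \tag{8}
$$
This linear form in $y(0)$ is analytic in $(\omega,\tau)$, including at $\tau=0$.

Suppose $\ell(y)=0$. The potentials decay with exponent $2\sqrt\omega$, so repeated variation of constants lowers the growth exponent of $y$ to $\operatorname{Re}\sqrt{\omega-\tau}$. This holds locally uniformly for complex $\tau$ near $[0,\infty)$. It follows that $y_2$ decays, and that $y$ is bounded if $\tau>\omega$.

At $\tau=0$ the regular solutions are spanned by $(U,-U)$ and $(p,p)$, where $L_+p=0$. The latter does not decay, by (F1). Hence at $\tau=0$ the kernel of $\ell$ is spanned by $(U,-U)$.

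**Lemma 2 (the mode radiates).** *Fix $\omega$ and let $s\ne0$. For $\Omega>\omega$ outside a discrete set, the equation $(\Omega-A)f=2isW\sigma_1\xi$ has no Schwartz solution.*

*Proof.* Let $y^{(1)},y^{(2)}$ be the regular solutions whose initial values are the unit vectors. Put $e=\ell(y^{(2)})y^{(1)}-\ell(y^{(1)})y^{(2)}$, so that $\ell(e)=0$. Pairing the equation with the bounded function $\sigma_3e$, we see that a Schwartz solution requires
$$
\mathcal F(\Omega):=\int W(e_1\xi_2-e_2\xi_1)=0 .
$$
By Lemma 1 and the growth bound for $e$, the function $\mathcal F$ is analytic on all of $[0,\infty)$.

At $\Omega=0$, $e$ is a nonzero multiple of $(U,-U)$, and $\xi=(p,p)$ with $p>0$ and $L_+p=-\mu p$. Since $L_+U=-2WU$, the number $\mathcal F(0)$ is a nonzero multiple of $2\int WUp=\mu\int Up>0$. Hence the zeros of $\mathcal F$ are isolated. ∎

The next lemma uses last-zero arguments, as did earlier results for 1D equations and for pure powers [15].

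**Lemma 3.** *For $m>\mu$, $B$ has no radial eigenvalue with $|\tau|>\omega+m$. For $\omega$ outside a discrete set $\mathcal E$, $A$ has no radial eigenvalue with $|\tau|>\omega$.*

*Proof.* By symmetry, take $\tau>0$. Let $\mathsf j=K_0(k_+r)[(0,1)+o(1)]$ be the fastest-decaying solution, obtained from a Volterra equation at infinity. For $B$, replace $k_+^2$ by $k_+^2+m$. An embedded eigenfunction must be a multiple of $\mathsf j$. The functions $p=\mathsf j_2+\mathsf j_1$ and $q=\mathsf j_2-\mathsf j_1$ are positive at large $r$.

*The operator $B$.* Here $(L_++m)p=-\tau q$ and $(L_-+m)q=-\tau p$. Suppose $\mathsf j$ is regular. Let $r_1$ be the last zero of $pq$, or $0$ if there is none. Take the function that vanishes at $r_1$ (either one if $r_1=0$) and restrict it to $r>r_1$. It is a negative direction of $L_++m$ or $L_-+m$, which is impossible.

*The operator $A$, at one frequency.* By (F1), there is an $\omega$ with $\partial_\omega U(0)>0$. We show that, for this $\omega$, $\mathsf j$ is singular at the origin for every $\tau>0$. Write $Y_u(r)=\int_r^\infty Uu\,r'dr'$.

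Let $p_0$ be the solution of $L_+p_0=0$ that is positive and decaying at infinity. By (F1) and Sturm's theorem, it has exactly one zero, and $p_0\sim c_0\ln r$ at the origin with $c_0>0$. Green's formula and $L_+\partial_\omega U=-U$ give $Y_{p_0}(0)=c_0\,\partial_\omega U(0)>0$. Since $Y_{p_0}$ first increases and then decreases to zero, it is positive everywhere.

Suppose $\mathsf j$ is regular. The equation $L_-q=-\tau p$ gives $rU^2(q/U)'=-\tau Y_p$, so $Y_p(0)=0$. Beyond the last zero of $Y_p$, the ratio $Y_p/Y_{p_0}$ is positive and tends to zero at infinity. Let its maximum there be $c_1$, attained at $r_1$, and put $u=p-c_1p_0$. Then $u(r_1)=Y_u(r_1)=0$, and $Y_u\le0$ for $r>r_1$. Using $L_+u=-\tau q$ and integrating by parts, we find
$$
\int_{r_1}^\infty uL_+u\,r\,dr=\tau^2\int_{r_1}^\infty\frac{Y_uY_p}{rU^2}\,dr<0 .
$$
But $u\mathbf 1_{r>r_1}$ belongs to $H^1$ and is orthogonal to $U$. This contradicts (F3).

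*Continuation in $\omega$.* The Wronskian $r(\mathsf j\cdot y'-\mathsf j'\cdot y)$ equals $\ell(y)$. Hence $\mathsf j$ is regular exactly on the analytic set $\mathcal Z=\{(\omega,\tau):\ell\equiv0\}$. Locally in $\omega$, this set stays away from $\tau=0$. It is also bounded in $\tau$, by the high-energy resolvent bound recalled in Section III.

At a point of $\mathcal Z$, fix $y(0)=\mathsf j(0)$ and differentiate the equation in $\tau$. This gives
$$
2\pi\,\partial_\tau\ell(y)=-\langle\sigma_3\mathsf j,\mathsf j\rangle=-\langle H\mathsf j,\mathsf j\rangle/\tau\ne0,
$$
by (F3). Thus $\mathcal Z$ is locally contained in an analytic graph $\tau(\omega)$, and is locally either that graph or a single point.

The projection of the nonisolated points onto $(0,3/16)$ is therefore open and closed. It misses the frequency found above, so it is empty. Hence the projection $\mathcal E$ of $\mathcal Z$ is discrete. ∎

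Let $\Sigma_A$ consist of $\pm\omega$ and the nonzero radial eigenvalues of $A$. Let $\Sigma_B$ consist of $\pm(\omega+m)$ and the radial eigenvalues of $B$ other than $\pm\Omega$. For $\omega\notin\mathcal E$, the set $\Sigma=\Sigma_A\cup\Sigma_B$ is compact and countable, and $\Sigma_A\subset[-\omega,\omega]$.

**Lemma 4.** *Let $\omega\notin\mathcal E$. For all but countably many $\Omega>\omega$, the set $\Sigma$ contains no point $j\Omega$ with integer $|j|\le3$, and no two points at distance $\Omega$.*

*Proof.* If $\tau>0$ is an eigenvalue in $\Sigma_B$, then $-m$ is an eigenvalue of $H-\tau\sigma_3$ other than the lowest. Hence $\tau>\Omega$. Also $\tau\ge m$, because the second eigenvalue of $H$ is zero. The positive part of $\Sigma_B$ thus lies in $[m,m+\omega]\cap(\Omega,\infty)$, so no two points of $\Sigma_B$ are $\Omega$ apart.

The set $\Sigma_A$ does not depend on $\Omega$, and excludes only countably many values. It remains to treat $j\Omega+c\in\Sigma_B$, where either $j=1$ and $c\in\Sigma_A$, or $j\in\{2,3\}$ and $c=0$.

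The function $j\Omega+c-\omega-\mathsf m(\Omega)$ is strictly increasing, so the edge of the continuum is met at most once. On the interval of $\Omega\ge0$ where this function is negative,
$$
H+\mathsf m(\Omega)-(j\Omega+c)\sigma_3
$$
is an analytic self-adjoint Fredholm family. If it were singular at uncountably many points, it would be singular throughout. It would then have an analytic null vector $y(\Omega)$ near $\Omega=0$.

Differentiating at $0$, where $\mathsf m'=0$, gives $\langle\sigma_3y,y\rangle=0$. Hence $\langle(H+\mu)y,y\rangle=0$, so $y(0)$ is the ground state of $H$ and $c=0$. By simplicity of the ground state, $\mathsf m(j\Omega)=\mathsf m(\Omega)$ for small $\Omega$. This is impossible for $j\ge2$. ∎

The set $\mathcal E_\omega$ consists of the values $\kappa=\mathsf m(\Omega)/2$ excluded by Lemmas 2 and 4.

## III. Nonlinear results for 2D solitons

Fix parameters as in the Theorem, and denote the soliton's frequency by $\omega_0$. From now on $\omega$ varies near $\omega_0$, and we write $\Omega=\Omega(\omega)$ and $\Omega_0=\Omega(\omega_0)$. All functions are radial, and a dot denotes $d/dz$.

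Let $X_j$ have the norm $\|\langle r\rangle^ju\|_{H^3}$, where $\langle r\rangle=\sqrt{1+r^2}$. Put $X=X_0$ and $X_\pm=X_{\pm n}$, with an integer $n\ge10+1/\nu$. Cylindrical waves are measured by
$$
\|u\|_{\mathcal A}=\sup_{\mathbf r_0}\,\langle r_0\rangle^{1/2}\|u\|_{H^3(|\mathbf r-\mathbf r_0|<1)} .
$$
Radial symmetry and the algebra property of $H^3$ give
$$
\|u\|_{X_{-1}}\lesssim\|u\|_{\mathcal A}\lesssim\|u\|_X,\qquad
\|u_1u_2u_3\|_X\lesssim\|u_1\|_{\mathcal A}\|u_2\|_{\mathcal A}\|u_3\|_{X_{-1}}. \tag{9}
$$

We use the following standard estimates for the free equation [16]. Here $\chi=\chi(-\Delta)$ is a smooth cutoff equal to $1$ near zero, and $L^q$ norms refer to $z$.

* *Local decay:* $(1-\chi)e^{it\Delta}$ has norm $O(\langle t\rangle^{-n})$ from $X_+$ to $X_-$.
* *Smoothing:* its Duhamel operator maps $L^1X+L^2X_+$ to $L^\infty X\cap L^2X_{-1}$, uniformly in an added constant damping.
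* *High energy:* the free resolvent and its first $n-1$ derivatives are $O(|\tau|^{-1/2})$ from $X_+$ to $X_-$ at large $|\tau|$.

### A. The modulated soliton and its radiation tail

Let $\Pi_0$ be the Riesz projection of $\mathcal L$ at $0$. Let $\Pi_1$ be that of $B$ at $\pm\Omega$, acting on the last two components. Both have finite rank and smooth, exponentially decaying kernels.

Write $a=e^{i\theta}(U_\omega+f)$ and $b=e^{i\theta}g$. While $w$ is small in $X_-$, the implicit function theorem fixes $\theta(z)$ and $\omega(z)$ through $\Pi_0w=0$. Define $\vartheta$ and $\zeta$ by
$$
\dot\theta=\omega+\vartheta,\qquad \Pi_1w=\zeta\xi+\text{c.c.}
$$
Here $\xi$ occupies the last two components, and the c.c. of a vector $u$ is $(\bar u_2,\bar u_1,\bar u_4,\bar u_3)$.

With $J=\operatorname{diag}(1,-1,1,-1)$ and $\tilde{\mathcal L}=\mathcal L-i\Pi_0-i\Pi_1$, Eq. (6) becomes
$$
\mathcal Dw=i\Pi_1w+\mathcal Q+\mathcal N(w),\qquad i\dot\zeta=\Omega\zeta+\beta,\qquad
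\mathcal D=i\partial_z-\tilde{\mathcal L}-\vartheta J. \tag{10}
$$
The term $\mathcal N$ is the cubic and quintic nonlinearity at $U=0$. The term $\mathcal Q$ collects the remaining nonlinear and modulation terms, all of which are localized. Applying the projections shows that $\vartheta,\dot\omega,\beta$ and $\mathcal Q\in X_+$ are smooth functions of $(\omega,w)\in\mathbb R\times X_-$, of size $O(\|w\|_{X_-}^2)$.

The operator $\tilde{\mathcal L}$ is triangular, with diagonal blocks $\tilde A,\tilde B$ and off-diagonal block $\tilde C$. Split it as $\mathcal L^0+\mathcal V$, where $\mathcal L^0$ has constant coefficients and $\mathcal V:X_-\to X_+$ is localized. Put $R_0=(\tau+i0-\mathcal L^0)^{-1}$. At $\omega=\omega_0$,
$$
1-\mathcal VR_0\ \text{ and }\ 1-R_0\mathcal V\ \text{ are invertible on $X_+$ and $X_-$, respectively, for real }\tau\notin\Sigma. \tag{11}
$$
The same holds for each diagonal block outside its own set $\Sigma_A$ or $\Sigma_B$.

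Indeed, by the Fredholm alternative, failure of (11) would give an outgoing solution of $(\tau-\tilde{\mathcal L})u=0$. Consider its lower block first. Applying $\Pi_1$ shows that $\Pi_1u=0$. The block then solves a real symmetric radial system with at most one open channel, and flux conservation makes the outgoing amplitude vanish. The block is thus an eigenfunction, so it is zero. The same argument now applies to the upper block. By continuity and the high-energy bound, (11) persists for $\omega$ near $\omega_0$, uniformly on closed sets disjoint from $\Sigma$.

Define $\Xi=R_0(1-\mathcal VR_0)^{-1}i\xi$ at $\tau=\Omega$, so that $(\Omega-\tilde{\mathcal L})\Xi=i\xi$. Its lower block is $\xi$. Applying $\Pi_0$ then gives $\Pi_0\Xi=0$ and $\mathcal L\Xi=\Omega\Xi$. Only the first channel is open, so
$$
\Xi=\Xi_0+O_\omega\mathbf e_1,\qquad O_\omega=(k^2+i0+\Delta)^{-1}\varrho_\omega,\qquad k^2=\Omega-\omega .
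$$
Here $\Xi_0$ and $\varrho_\omega$ are Schwartz functions depending smoothly on $\omega$, and $\hat\varrho_\omega$ is supported in a fixed annulus. By Lemma 2, $\hat\varrho_\omega(k)\ne0$.

We cut off this infinite wave by letting it be emitted over a finite distance. Put $z_0=\epsilon^{-2\nu}$. On $[-z_0,0]$ set $\omega=\omega_0$, $\theta=\omega_0z$ and $\zeta=\epsilon e^{-i\Omega_0z}$. Let
$$
i\dot F=(-\Delta+\dot\theta)F+\zeta\varrho_\omega,\quad F(-z_0)=0,\qquad
v=\zeta\Xi_0+F\mathbf e_1+\text{c.c.},\quad h=w-v. \tag{12}
$$
With $\tilde F=F-\zeta O_\omega$, substitution gives
$$
\mathcal Dh=\mathcal Q+\mathcal N(w)+\big\{\mathcal V\tilde F\mathbf e_1-(\beta-\vartheta\zeta J+i\zeta\dot\omega\partial_\omega)\Xi_0-\text{c.c.}\big\}. \tag{13}
$$
Duhamel's formula gives
$$
\tilde F(z)=\tilde F_0(z)+i\int_0^ze^{-i[\theta(z)-\theta(z-t)]}e^{it\Delta}\big[(\beta-\vartheta\zeta)O_\omega+i\zeta\dot\omega\,\partial_\omega O_\omega\big](z-t)\,dt, \tag{14}
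$$
where $\tilde F_0$ equals $\epsilon e^{i(z+z_0)\Delta}O_{\omega_0}$ up to a phase.

Since $O_\omega=-i\int_0^\infty e^{it(k^2+\Delta)}\varrho_\omega\,dt$, local decay yields $\|e^{it\Delta}\partial_\omega^jO_\omega\|_{X_-}\lesssim\langle t\rangle^{j+1-n}$ for $t\ge0$ and $j\le2$. By the choice of $n$, the term $\tilde F_0$ is $O(\epsilon^2)$ in both $L^1X_-$ and $L^\infty X_-$ on $z\ge0$.

Our initial condition is $w(0)=(1-\Pi_0)v(0)$. It has $\zeta(0)=\epsilon$. Since $\Pi_0\Xi=0$, we have $\|h(0)\|_X\lesssim\epsilon^2$. Smoothing gives $\|w(0)\|_X\lesssim\epsilon\sqrt{z_0}=\epsilon^{1-\nu}$, as required.

### B. Linear response over long distances

For a smooth function $p(\tau)$, write $P=p(i\partial_z)$. By Lemma 4, we can choose even functions $p_A,p,p_*\in C_c^\infty$ as follows:

* $p_A=1$ near $\Sigma_A$, and $\operatorname{supp}p_A\subset(-\Omega_0,\Omega_0)$.
* $p=1$ near $\Sigma\cup\operatorname{supp}p_A$, and $p=0$ near $j\Omega_0$ for $|j|\le3$.
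* $p_*=1$ near $\operatorname{supp}p\pm\Omega_0$, and $p_*=0$ near $\Sigma$ and near $j\Omega_0$ for $|j|\le2$.

Thus $P$ selects frequencies at which the response may be resonant, and $P_*$ selects those that the internal mode can shift into resonance.

Let $I=[0,Z]$, with $Z\le T$ and $T\ge1$. Functions on $I$ are extended by zero. Define
$$
|||h|||=\|h\|_{L^\infty X}+\|h\|_{L^2X_{-1}}+\|P_*h\|_{L^1X_-}.
$$

**Proposition.** *Let $\omega(z)$ stay in a small fixed neighborhood of $\omega_0$, with $|\dot\omega|+|\vartheta|\le1/T$. If $\mathcal Dh=G+G'$ on $I$, then, uniformly in $T$ and $Z$,*
$$
|||h|||\lesssim\Lambda:=\|G\|_{L^2X_+}+\|P_*G\|_{L^1X_+}+\sqrt T\big(\|PG\|_{L^1X_+}+\|G'\|_{L^1X}+\|h(0)\|_X\big). \tag{15}
$$

*Proof.* Outside $I$, keep $\omega$ constant and set $\vartheta=0$. Include $h(0)$ in $G'$ as a point mass. Multiply all functions by $e^{-z/T}$, which adds $i/T$ to $\mathcal D$, and solve the resulting equation on the whole line. The commutators of this factor with the cutoffs are $O(1/T)$, so the norms in (15) change by bounded factors. Put
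$$
\|u\|_{\mathcal Y}=\|u\|_{L^\infty X}+\|u\|_{L^2X_{-1}}+T^{-1/2}\|u\|_{L^1X_-},\qquad
\|G\|_{\mathcal Y'}=\|G\|_{L^2X_+}+T^{-1/2}\|G\|_{L^1X_+}.
$$

*Energy bound.* At fixed $\omega$, the flow of $\tilde A$ decays exponentially on the generalized kernel of $A$. On the complement it conserves $\langle Hu,u\rangle+\langle HAu,Au\rangle$, which is equivalent to $\|u\|_X^2$ by (F3). The same argument applies to $\tilde B$, using $H+m$.

These norms depend smoothly on $\omega$, and $\int(|\dot\omega|+|\vartheta|)\,dz\le1$. Hence each diagonal block has a propagator bounded by $Ce^{-(z-z')/T}$. Its Duhamel operator $\mathcal G$ satisfies
$$
\|\mathcal GG\|_{\mathcal Y}\lesssim\sqrt T\,\|G\|_{L^1X}. \tag{16}
$$

*Slowly varying convolutions.* For an operator-valued symbol $\mathsf K(\omega,\tau)=\int K(\omega,t)e^{i\tau t}dt$, set
$$
\operatorname{Op}(\mathsf K)u(z)=\int K(\omega(z),t)\,u(z-t)\,dt .
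$$
We allow a point mass at $t=0$, and require finite first moments of the norms of $K$ and $\partial_\omega K$, maximized over $\omega$. Such operators are bounded on every $L^q$. The mean value theorem gives
$$
\operatorname{Op}(\mathsf K_1)\operatorname{Op}(\mathsf K_2)=\operatorname{Op}(\mathsf K_1\mathsf K_2)+O(\sup|\dot\omega|).
$$

*Nonresonant frequencies.* Consider either a diagonal block or the full system. Let $q(\tau)$ be smooth, zero near the corresponding set $\Sigma_A$, $\Sigma_B$ or $\Sigma$, and equal to one constant for large $|\tau|$. Let $\mathcal U$ be the propagator of the free operator $\mathcal D+\mathcal V$. Define
$$
\mathcal RG(z)=-i\int_0^\infty\mathcal U(z,z-t)\,(1-\chi+\chi e^{-\varsigma t})\,G(z-t)\,dt .
$$
Here $\varsigma>0$ is fixed, and $\chi$ has such small support that $\chi R_0$ is nonsingular on $\operatorname{supp}q$. By the free estimates, $\mathcal R$ maps $\mathcal Y'$ to $\mathcal Y$, and $L^1X$ to $L^2X_-$.

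Differentiation gives $\mathcal D\mathcal R=1-\mathcal R'-\mathcal V\mathcal R$ and $\mathcal R\mathcal D=1-\mathcal R'-\mathcal R\mathcal V$, where $\mathcal R'$ has kernel $\varsigma\chi e^{-\varsigma t}\mathcal U$. Freezing the coefficients of $\mathcal U$ at $z$ produces a relative error $O(\langle t\rangle^2/T)$. Therefore
$$
\mathcal D\mathcal R=\operatorname{Op}(\mathsf K)+O(1/T)\ \text{ on }L^1X_+,\qquad
\mathcal R\mathcal D=\operatorname{Op}(\mathsf K')+O(1/T)\ \text{ on }L^1X_- .
$$
On $\operatorname{supp}q$ we have $\mathsf K=1-\mathcal VR_0+O(\varsigma)$ and $\mathsf K'=1-R_0\mathcal V+O(\varsigma)$. Both are invertible for small $\varsigma$, by (11).

The symbol $q\mathsf K^{-1}$ belongs to the class above. To see this, expand $\mathsf K^{-1}$ through second order in $1-\mathsf K$. The remainder and its derivatives are $O(|\tau|^{-3/2})$, so its kernel has the required moments. Hence
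$$
\mathcal G\,q(i\partial_z)=\mathcal R\operatorname{Op}(q\mathsf K^{-1})+\mathcal G\cdot O(1/T).
$$
For a diagonal block, (16) now gives
$$
\|\mathcal G\,q(i\partial_z)G\|_{\mathcal Y}\lesssim\|G\|_{\mathcal Y'}. \tag{17}
$$

*The triangular system.* Write $h=(h_A,h_B)$. Apply (17) to $(1-P)G$, and (16) to $PG+G'$. This gives $\|h_B\|_{\mathcal Y}\lesssim\Lambda$, and bounds the direct contribution of $G+G'$ to $h_A$ in the same way.

The upper block has the additional source $\tilde Ch_B$. Its part $(1-P_A)\tilde Ch_B$ is covered by (17). On $\operatorname{supp}p_A$, the resolvent $(\tau-\tilde B)^{-1}$ is bounded on $X_-$, because this support lies in the spectral gap of $B$. Apply $\operatorname{Op}[p_A(\tau-\tilde B)^{-1}]$ to the equation for $h_B$ and use $p_A(1-p)=0$. We obtain
$$
\|P_Ah_B\|_{L^1X_-}\lesssim\|PG\|_{L^1X_+}+\|G'\|_{L^1X}+T^{-1}\|h_B\|_{L^1X_-}\lesssim\Lambda/\sqrt T .
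$$
Since $[P_A,\tilde C]=O(1/T)$, the part $P_A\tilde Ch_B$ is covered by (16). Thus $\|h\|_{\mathcal Y}\lesssim\Lambda$.

Finally, for the full system,
$$
P_*h=\operatorname{Op}(p_*\mathsf K'^{-1})\mathcal R(G+G')+O(1/T)h .
$$
In $L^1(I;X_-)$, the $G$ term is $O(\|P_*G\|_{L^1X_+}+T^{-1}\|G\|_{L^1X_+})$, by the composition rule. The $G'$ term is $O(\sqrt T\|G'\|_{L^1X})$, by Cauchy–Schwarz. Restricting $h$ to $I$ adds only $O(\|h\|_{L^\infty X})$, because $[P_*,\mathbf 1_I]$ maps $L^\infty$ to $L^1$. ∎

### C. Escape from the soliton

Set $T=\eta^2\epsilon^{-2}$. Suppose that, on $I=[0,Z]\subset[0,T]$,
$$
\sup_I\|w\|_{\mathcal A}\le K\epsilon,\qquad|||h|||\le\epsilon. \tag{18}
$$
We will improve both bounds by a factor of two. We choose $K$ first, then $\eta$ small, then $\epsilon$ small. Implicit constants may depend on $K$, but not on $\eta$, $\epsilon$ or $Z$.

By (18), $|\zeta|\lesssim\epsilon$ and $|\beta|+|\vartheta|+|\dot\omega|\lesssim\epsilon^2$. Hence $|\omega-\omega_0|\lesssim\eta^2$, and the Proposition applies. Equation (14) gives $\|\tilde F\|_{X_-}\lesssim\epsilon^2$. Thus
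$$
w=(\zeta\Xi+\text{c.c.})+u,\qquad u=h+(\tilde F\mathbf e_1+\text{c.c.}),\qquad
\|u\|_{L^\infty X_-}+\|u\|_{L^2X_-}\lesssim\epsilon. \tag{19}
$$

**Step 1: the internal mode persists.** By (19),
$$
\beta=c_1\zeta^2+c_2|\zeta|^2+c_3\bar\zeta^2+O(\epsilon\|u\|_{X_-}+\epsilon^3),
$$
with $c_j$ smooth in $\omega$. The substitution
$$
\zeta_0=\zeta+\Omega^{-1}\big(-c_1\zeta^2+c_2|\zeta|^2+c_3\bar\zeta^2/3\big)
$$
removes the quadratic terms. With $\varphi=\int_0^z\Omega$, we obtain
$$
\zeta_0=\alpha e^{-i\varphi},\qquad\int_I|\dot\alpha|\lesssim\epsilon^2\sqrt T+\epsilon^3T\lesssim\eta\epsilon,\qquad|\zeta|=\epsilon\,[1+O(\eta)]. \tag{20}
$$
For $z<0$ we put $\zeta_0=\zeta$.

**Step 2: the emitted wave does not focus.** Replacing $\zeta$ by $\zeta_0$ in the equation for $F$ changes $F$ by $O(\epsilon^2\sqrt T)=O(\eta\epsilon)$ in $X$, by smoothing.

In the remaining Duhamel integral, $e^{it\Delta}\varrho_\omega$ decays rapidly in $r+t$ unless $t\asymp r$. For $t\asymp r\ge1$ it equals
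$$
(4\pi it)^{-1}e^{ir^2/4t}\hat\varrho_\omega(r/2t)+O(t^{-2}).
$$
The error contributes $O(\epsilon/r)$. The leading term is an oscillatory integral in $t$, with phase
$$
\frac{r^2}{4t}+\int_0^{z-t}(\omega-\Omega)\,dz' .
$$
The second derivative of this phase is $r^2/2t^3+O(\epsilon^2)\gtrsim1/r$, because $r\lesssim T$ and $\eta$ is small. The amplitude, including the factor $e^{i\int\vartheta}$, has supremum and total variation $O(\epsilon/r)$ by (20).

Van der Corput's lemma [17] bounds the integral by $C\epsilon r^{-1/2}$. The same bound holds for derivatives, since the spatial Fourier support is compact. Thus $\|F\|_{\mathcal A}+\|w\|_{\mathcal A}\le C_0\epsilon$, where $C_0$ is independent of $K$ once $\eta$ is small. We take $K=2C_0$.

**Step 3: localized sources.** Call a function $G$ on $I$ *admissible* if
$$
\|G\|_{L^\infty}\lesssim\epsilon^2,\qquad\|P_*G\|_{L^1}\lesssim\eta\epsilon,\qquad\|PG\|_{L^1}\lesssim\epsilon^2. \tag{21}
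$$
An admissible $X_+$-valued source contributes $O(\eta\epsilon)$ to $\Lambda$. Call a function *negligible* if it is $O(\epsilon^2)$ in $L^1\cap L^\infty$. Negligible functions are admissible, and include those that are pointwise $O(\epsilon^4)$. Given the first bound in (21), each of the other two is preserved by $G\mapsto\mathbf 1_I\operatorname{Op}(\mathsf K)G$.

Let $b$ be supported in an interval of length $O(T)$, and let $\operatorname{Var}b$ be its total variation, including jumps. For $q\in C_c^\infty$ and bounded $y$,
$$
\big\|q(i\partial_z)(be^{-ij\varphi}y)-be^{-ij\varphi}\operatorname{Op}[q(\tau+j\Omega)]\,y\big\|_{L^1}\lesssim\operatorname{Var}b\;\|y\|_{L^\infty}. \tag{22}
$$
This follows from $\|b(\cdot-t)-b\|_{L^1}\le|t|\operatorname{Var}b$ and $\varphi(z-t)=\varphi(z)-\Omega t+O(\epsilon^2t^2)$.

Expand each of $\mathcal Q,\beta,\vartheta\zeta,\dot\omega\zeta$ using (19) and (20). Each is a sum of three kinds of terms:

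1. quadratic and cubic monomials in $\zeta_0,\bar\zeta_0$, with coefficients smooth in $\omega$;
2. terms bilinear in $u$ and one of $\zeta_0,\bar\zeta_0$;
3. a negligible remainder, of size $O(\|u\|_{X_-}^2+\epsilon^2\|u\|_{X_-}+\epsilon^4)$.

The monomials are admissible by (22) with $y=1$. For the $P_*$ bound on cubic monomials, their $L^1$ norm $O(\epsilon^3T)$ suffices. The bilinear terms have $L^1$ norm $O(\epsilon^2\sqrt T)=O(\eta\epsilon)$. Hence all four functions obey the first two bounds in (21).

Up to a negligible error, (14) expresses $\tilde F$ through operators $\operatorname{Op}(\mathsf K)$ acting on $\beta-\vartheta\zeta$ and $\dot\omega\zeta$. Thus $\tilde F$ obeys the same two bounds in $X_-$. Together with (18), this gives $\|P_*u\|_{L^1X_-}\lesssim\epsilon$.

Now apply (22) to the bilinear terms, with $y=u$ and $j=\pm1$. Since $p_*=1$ on the support of $p(\tau\pm\Omega)$, their $P$ parts are $O(\epsilon^2)$ in $L^1$. All four functions, and hence $\tilde F$, are therefore admissible. So is every term on the right of (13) other than $\mathcal N(w)$.

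**Step 4: the nonlinearity far from the soliton.** By (9) and (18),
$$
\|\mathcal N(w)-\mathcal N(v)\|_{L^1X}\lesssim\epsilon^2\sqrt T\,\|h\|_{L^2X_{-1}}\lesssim\epsilon^2 .
$$
We put this difference into $G'$, together with $|F|^4F$, whose $L^1X$ norm is $O(\epsilon^5T)$.

The terms of $\mathcal N(v)$ that contain $\Xi_0$ or its conjugate are localized. They equal cubic monomials in $\zeta_0,\bar\zeta_0$ up to $O(\epsilon^4)$, so they are admissible. There remain $S=-\mathbf 1_I|F|^2F$ in the first component and its conjugate. The norm $\|S\|_{L^1X}\lesssim\eta^2\epsilon$ is too large for $G'$, so we subtract the wave that $S$ generates.

Let $\mathcal G_0$ be the Duhamel operator of $i\partial_z+\Delta-\dot\theta$. With $\phi=\theta-\omega_0z$, it commutes with the cutoffs $P_j=e^{-i\phi}p_j(i\partial_z)e^{i\phi}$. Take $p_1=1$ near $\Omega_0$, supported in a narrow interval centered there. Take $p_2=1$ on the interval three times as wide, with support away from $\omega_0$ and from the supports of $p$ and $p_*$.

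Continue $F$ beyond $Z$ with its source switched off. By (20) and (22), with the phase adjusted by $\int(\omega-\omega_0)$, the $(1-P_1)$ part of this source is $O(\epsilon)$ in $L^2X_+$. Smoothing gives $\|(1-P_1)F\|_{L^2X_{-1}}\lesssim\epsilon$.

The same bound holds with $\mathbf 1_IF$ in place of $F$. Indeed, Step 2 and the compact Fourier support give $\|F(z)\|_{X_{-1}}\lesssim\epsilon\langle\max(z-Z,0)\rangle$, which controls $[P_1,\mathbf 1_I]F$.

Put $F_1=P_1(\mathbf 1_IF)$. Then $\|F_1\|_{\mathcal A}\lesssim\epsilon$ and $(1-P_2)(|F_1|^2F_1)=0$. By (9),
$$
\|(1-P_2)S\|_{L^1(I;X)}\lesssim\sqrt T\,\epsilon^3\lesssim\epsilon^2 ,
$$
so this part also goes into $G'$.

For the rest, define $F_3=P_2\mathcal G_0S$. Since $p_2$ vanishes near the threshold, smoothing gives
$$
\|F_3\|_{L^\infty X}+\|F_3\|_{L^2X_{-1}}\lesssim\eta^2\epsilon .
$$
Also $\|F_3(0)\|_X\lesssim\epsilon^3$, because $\|\mathcal G_0S(z)\|_X\lesssim\epsilon^3|z|$.

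The source $S$ has local size $\epsilon^3\langle r\rangle^{-3/2}$. Split it at $r=\langle t\rangle$, using the dispersive estimate inside and unitarity outside. This gives $\|e^{it\Delta}S\|_{X_-}\lesssim\epsilon^3\langle t\rangle^{-1/2}$, and hence $\|F_3\|_{L^\infty X_-}\lesssim\epsilon^3\sqrt T\lesssim\epsilon^2$.

Let $P_3$ be a slightly wider cutoff, so that $F_3=P_3F_3$. By the composition rule, $PP_3$ and $P_*P_3$ are $O(\epsilon^2)$. Thus $PF_3$ and $P_*F_3$ are $O(\epsilon^3)$ in $L^2X_-$. Cauchy–Schwarz on $I$ and the last $L^\infty$ bound show that $\mathbf 1_IF_3$ is admissible in $X_-$.

**Step 5: completion of the proof.** The function $h-(F_3\mathbf e_1+\text{c.c.})$ satisfies the equation of the Proposition. Its source $G$ is admissible, including the new term $\mathcal VF_3\mathbf e_1$. Its source $G'$ and its initial value are $O(\epsilon^2)$ in $L^1X$ and $X$, respectively. Therefore
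$$
|||h|||\lesssim\eta\epsilon .
$$
This improves the second bound in (18), and Step 2 improved the first. Both improved bounds hold at $Z=0$, and the norms are continuous in $Z$. The $H^3$ norm also stays bounded, since smoothing gives
$$
\|F(z)\|_X^2\lesssim\epsilon^2(z+z_0). \tag{23}
$$
By local well-posedness in $H^3$, the solution exists and obeys (18) on all of $[0,T]$.

It remains to compute the emitted energy. From (12) and $\|\tilde F\|_{X_-}\lesssim\epsilon^2$,
$$
\frac{d}{dz}\|F\|_{L^2}^2=2\operatorname{Im}\int\zeta\varrho_\omega\bar F=\tfrac12|\hat\varrho_\omega(k)|^2|\zeta|^2+O(\epsilon^3)\ge c\,\epsilon^2. \tag{24}
$$
The last inequality uses Lemma 2 and (20).

We have $a=e^{i\theta}(U_\omega+F)+O(\epsilon)$ and $b=O(\epsilon)$ in $L^2$. Since $\|F\|_{L^\infty}\lesssim\epsilon$, the overlap of $F$ with $U_\omega$, or with any translate of $U_{\omega_0}$, is $O(\epsilon)$. Hence $d(z)^2\gtrsim\|F\|_{L^2}^2-C\epsilon$, and (24) gives the lower bound in (5). The upper bound follows from (23) and $|\omega-\omega_0|\lesssim\epsilon^2z$. ∎

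## IV. Conclusion

The strong-coupling region identified as completely stable in Ref. [4] is a region of spectral stability, which does not imply nonlinear stability in this model. For any $\gamma>0$ and nonexceptional parameters with $\kappa>\kappa_*$, arbitrarily small perturbations carry the solution a fixed distance from the soliton's orbit. Since $\kappa<\kappa_0$ produces an exponentially growing mode, generic solitons can be stable only in the strip
$$
\kappa_0(\omega)\le\sqrt{\lambda^2-\gamma^2}\le\kappa_*(\omega).
$$
This strip is narrow at low amplitude. Testing $L_+$ with $U$ gives $\mu\ge[4-o(1)]\omega$ as $\omega\to0$, so Eq. (4) yields $\kappa_*/\kappa_0<1.06$ in this limit.

The instability is weak. Over the distance considered, the field stays uniformly within $O(\epsilon)$ of a slowly changing soliton, while energy accumulates in the tail. We have not estimated the constants in (5), and we make no claim about the evolution beyond that distance. Stability inside the strip, the exceptional parameter values, and the 1D problem remain open here. The 1D case needs a different treatment of the tail, because the estimates above use the $r^{-1/2}$ decay of cylindrical waves.
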